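\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\En}{\mathsf E}
\newcommand{\Ar}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

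\begin{document}
\title[Two-phase Navier-Stokes equations]{Two-phase Navier-Stokes flow with surface tension: Lipschitz interfaces and global analytic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-phase Navier-Stokes equations with surface tension in $\R^{n+1}$ for initial interfaces of small Lipschitz constant and initial velocities in $L_p$, $n+1<p<\infty$. Densities and viscosities are arbitrary positive constants. The interface becomes real analytic at once, and velocity and pressure become real analytic up to the interface. If the energy is small, the solution is global and tends to a flat state of rest. The range of $p$ is optimal: smooth velocities that are arbitrarily small in $L_{n+1}$ can destroy the graph property in arbitrarily short time.
\end{abstract}
\maketitle

{\small\noindent
{\bf Mathematics Subject Classification (2020):} 35R35, 35Q30, 76D03, 76D45.\\
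{\bf Key words:} two-phase flow, surface tension, rough data, global existence, analyticity.}

\section{Introduction and Main Results}
We study two immiscible, viscous, incompressible fluids which fill $\R^d$, $d=n+1\ge2$, and are separated by an unknown interface carrying surface tension. Points are written as $z=(x,y)\in\R^n\times\R$, and vectors as $a=(a',a_d)$. The interface is a graph $\Gamma(t)=\{y=h(t,x)\}$, with upward unit normal $\nu$ and mean curvature $\kappa=\dv(\nabla h/\sqrt{1+|\nabla h|^2})$. The first fluid occupies the region $\Omega_1(t)$ below it, and the second the region $\Omega_2(t)$ above it. In $\Omega_i(t)$ the density $\rho$ and the viscosity $\mu$ equal positive constants $\rho_i$ and $\mu_i$. The equations are
\begin{equation}\label{NS}
\left\{\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla q=0,\quad \dv u&=0&&\text{in }\Omega_1(t)\cup\Omega_2(t),\\
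-\jump{S(u,q)\nu}=\sigma\kappa\nu,\quad\jump u&=0&&\text{on }\Gamma(t),\\
\partial_th+u'\cdot\nabla h-u_d&=0&&\text{on }\Gamma(t),\\
u(0)=u_0,\quad h(0)&=h_0.
\end{aligned}\right.
\end{equation}
Here $\sigma>0$, $D(u)=\nabla u+(\nabla u)\tp$, $S(u,q)=\mu D(u)-qI$, and $\jump\cdot$ is the upper trace minus the lower trace.

Pr\"uss and Simonett \cite[Theorem 1.1]{PS10} proved the following. Let $p>n+3$ and $t_0>0$. If $(u_0,h_0)$ satisfies the compatibility conditions and is small in $W^{2-2/p}_p\times W^{3-2/p}_p$, depending on $t_0$, then \eqref{NS} has a solution on $(0,t_0)$. Its interface is real analytic, and so is $(u,q)$ away from the interface. We extend this result to rough data and to infinite time.

Rough data are attained in the usual weak sense. A pair $(u,h)$ is a \emph{weak solution} on $[0,T)$ if the following conditions hold. The function $h$ is continuous and $h(0)=h_0$. The functions $\nabla h$, $\nabla u$, $|u|^2$ are locally integrable up to $t=0$. We have $\dv u=0$, and the indicator function $\chi$ of $\Omega_1(t)$ satisfies $\partial_t\chi+\dv(\chi u)=0$. Finally,
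\begin{multline}\label{weak}
\int_0^T\!\!\int_{\R^d}\big(-\rho u\cdot\partial_t\varphi+(\mu D(u)-\rho u\otimes u):\nabla\varphi\big)
+\sigma\int_0^T\!\!\int_{\Gamma(t)}\dv_\Gamma\varphi\\
=\int_{\R^d}\rho(0)u_0\cdot\varphi(0)
\end{multline}
for all solenoidal $\varphi\in C_c^\infty([0,T)\times\R^d)$. Note that the interface of a weak solution is a graph by definition.

\begin{theorem}\label{th:local}
Let $n+1<p<\infty$. There is $b=b(n,p)>0$, and for every $t_0>0$ there are $\eps,C>0$, with the following property. Suppose that $0<T\le t_0$, that $u_0\in L_p(\R^d)$ is solenoidal, that $h_0$ is Lipschitz, and that
\begin{equation}\label{small}
\eps_*:=\|\nabla h_0\|_\infty+T^b\|u_0\|_p\le\eps .
\end{equation}
Then \eqref{NS} has a weak solution on $[0,T)$ with $\|\nabla h(t)\|_\infty\le C\eps_*$, unique in the class of Theorem~\ref{th:nonlinear}. For $t>0$ this solution is classical. The function $h$ is real analytic on $(0,T)\times\R^n$, and $(u,q)$ is real analytic in $(t,z)$ in each phase, up to and including the interface.
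\end{theorem}

The energy of a solution is
\[
\En(t)=\frac12\int_{\R^d}\rho|u|^2\,dz+\sigma\Ar(t),\qquad
\Ar(t)=\int_{\R^n}\big(\sqrt{1+|\nabla h|^2}-1\big)\,dx .
\]

\begin{theorem}\label{th:global}
Let $n+1<p<\infty$.
\begin{itemize}
\item[(a)] If $\En(0)<\infty$ in Theorem~\ref{th:local}, then $u(t)\to u_0$ in $L_2$ as $t\to0$, and
\begin{equation}\label{energy}
\En(t)+\frac12\int_0^t\!\!\int_{\R^d}\mu|D(u)|^2=\En(0).
\end{equation}
\item[(b)] There is $\eps_0>0$, and for every $K>0$ there is $e_0>0$, such that for
\[
\|\nabla h_0\|_\infty\le\eps_0,\qquad\|u_0\|_p\le K,\qquad\En(0)\le e_0
\]
the local solution extends to $(0,\infty)$. It keeps its analyticity, satisfies \eqref{energy}, and $\|u(t)\|_\infty+\|\nabla h(t)\|_\infty\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

By an \emph{energy solution} we mean a weak solution with $\En(0)<\infty$ which satisfies \eqref{energy} with ``$\le$'' for almost every $t$. No bound on its slope is required.

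\begin{theorem}\label{th:sharp}
Let $\rho_i=\mu_i=1$, $h_0=0$ and $\eps>0$.
\begin{itemize}
\item[(a)] For every $t_0>0$ there is a smooth solenoidal $u_0$, supported in the unit ball and with $\|u_0\|_{n+1}\le\eps$, for which there is no energy solution on $[0,t_0)$.
\item[(b)] For $p>2(n+1)$ there is a solenoidal $u_0\in C_c^\infty(\R^d)$ with $\|u_0\|_{W^2_p}\le\eps$ for which there is no energy solution on $[0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remarks}
(a) With $T=t_0$, Theorem~\ref{th:local} contains the existence and analyticity assertions of \cite[Theorem 1.1]{PS10}. The two solutions agree, see Remark~\ref{rem:agree}. With $T$ small, it covers every solenoidal $u_0\in L_p$, and the admissible slope does not depend on $u_0$. There is no compatibility condition on the stress.

(b) The function $h_0$ need not decay and need not be $C^1$. For example, $h_0(x)=\eps|x|/2$ is allowed. So capillarity does round off small corners, as suggested in \cite[Remarks 1.2(a)]{PS10}, where the initial interface is of class $C^2$.

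(c) The data in Theorem~\ref{th:sharp}(a) are small in every $L_p$ with $p\le n+1$, and they have small energy. So, within the class of energy solutions, neither existence theorem extends to $p\le n+1$. By part (b), small energy in Theorem~\ref{th:global}(b) cannot be replaced by smallness in $L_p$, or in the norms of \cite{PS10}, when $p>2(n+1)$.

(d) We do not decide that last question for $n+1<p\le2(n+1)$. We also do not treat large slopes or gravity, and we obtain no decay rate.
\end{remarks}

We now compare these results with earlier work. In \cite{PS11}, Pr\"uss and Simonett obtained local solutions, with gravity, for large data in the spaces of \cite{PS10}. There $\|\nabla h_0\|_\infty$ has to be small depending on $\|u_0\|_\infty$. For closed interfaces we refer to Denisova \cite{De94}, to K\"ohne, Pr\"uss and Wilke \cite{KPW13}, and to the monograph \cite{PS16}. Abels \cite{Ab07} constructed global varifold solutions, and Fischer and Hensel \cite{FH20} proved weak-strong uniqueness for such solutions.

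Global regular solutions near a flat interface are known for layers of finite depth, see Beale \cite{Be84} and Wang, Tice and Kim \cite{WTK14}. Saito and Shibata \cite{SS19} treated a single fluid of infinite depth. For two fluids of infinite depth, Saito \cite{Sa21} proved decay estimates for the linearized problem with stabilizing gravity, as a step towards global existence. We know of no earlier theorem giving global regular solutions of \eqref{NS}.

Rough data have been studied for related models. Matioc and Prokert \cite{MP21} solved the planar quasistationary two-phase Stokes problem in subcritical Sobolev spaces. Ogawa and Shimizu \cite{OS24} solved the one-phase problem without surface tension in critical Besov spaces. The result closest to Theorem~\ref{th:local} is due to Tong and Wei \cite{TW25}. They consider an elastic string of class $C^1$ immersed in a single planar Navier-Stokes fluid, with $u_0\in L_p$, $p>2$. They also prove the energy law and global existence near equilibrium. In our problem both $\rho$ and $\mu$ jump across the rough interface, and the force gives no tangential smoothing. Our time-weighted Lipschitz norms are of the kind used in \cite{KL12,CHN26,TW25}.

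The proof rests on three devices. First, we move the parametrization of the interface tangentially by a parabolic equation, in the spirit of DeTurck's trick \cite{DT83}. This removes the term $u'\cdot\nabla h$, which is not a perturbation when $u$ is unbounded. Second, we write the pressure gradient as the heat operator applied to a gradient field. The whole system is then in divergence form, and no second derivative of $h$ enters its coefficients. Third, we estimate the two-phase Stokes resolvent in a Morrey space. Here we pass from a local estimate to a global one, as in Campanato's method and in Shen's work \cite{Sh12}.

The boundary symbol is taken from \cite{PS10}. As in that paper, analyticity in $(t,x)$ comes from the parameter trick of Angenent \cite{An90} and Masuda \cite{Ma80}. Global existence follows by interpolating between the energy bound and the smoothing estimate. Theorem~\ref{th:sharp} uses the classical relative energy method. Its part (a) adds up small effects from many scales, as is common in norm inflation arguments \cite{BP08}.

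Section 2 transforms the problem and introduces the function spaces. Sections 3 and 4 contain the linear theory. Theorems~\ref{th:local}, \ref{th:global} and \ref{th:sharp} are proved in Sections 5, 6 and 7.

\section{Reduction to a Flat Interface}
Let $\eta=(\eta',\eta_d):[0,T)\times\R^n\to\R^d$ with $\eta(0)=(0,h_0)$, and put
\[
X(t,z)=z+\eta(t,x),\qquad A=(\nabla X)^{-1},\qquad J=\det\nabla X .
\]
We use $(\nabla W)_{ij}=\partial_jW_i$, take divergences row by row, and regard functions of $x$ as functions of $z$ when needed. If $|\nabla\eta|\le1/2$, then $X(t)$ is bi-Lipschitz. It maps $\{y=0\}$ onto the graph of the function $h$ given by
\begin{equation}\label{graph}
h(t,x+\eta'(t,x))=\eta_d(t,x),
\end{equation}
and it maps the two half-spaces onto the two phases. In the new coordinates $\rho$ and $\mu$ depend only on the sign of $y$.

Let $U=u\circ X$, let $\gamma$ be the trace on $\{y=0\}$, and let $\Lambda=(1-\Delta_x)^{1/2}$. We impose
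\begin{equation}\label{gauge}
\partial_t\eta=\omega:=\gamma U-\big(\Lambda\eta',\ \nabla\eta_d(I+\nabla\eta')^{-1}\Lambda\eta'\big).
\end{equation}
The row vector $\nabla\eta_d(I+\nabla\eta')^{-1}$ equals $\nabla h(t,x+\eta')$, so $\omega-\gamma U$ is tangent to $\Gamma(t)$. Thus \eqref{gauge} is equivalent to the kinematic condition together with $\partial_t\eta'+\Lambda\eta'=\gamma U'$.

All functions are extended by zero to $t<0$ in the momentum equation. We look for a curl-free field $\varpi$ such that
\begin{equation}\label{euler}
\partial_t(\rho u)+\dv(\rho u\otimes u-\mu D(u))+(\partial_t-\Delta)\varpi
=\sigma\kappa\nu\delta_\Gamma+\rho(0)u_0\,\delta(t)
\end{equation}
on $(-\infty,T)\times\R^d$, where $\langle\kappa\nu\delta_\Gamma,\varphi\rangle=-\int\!\int_{\Gamma(t)}\dv_\Gamma\varphi$. This implies \eqref{weak}. Put $\Pi=\varpi\circ X$, $m=\rho U+\Pi$ and $U_0=u_0\circ X(0)$. For $\psi=\varphi\circ X$ we have $(\nabla\varphi)\circ X=\nabla\psi A$ and $(\partial_t\varphi)\circ X=\partial_t\psi-\nabla\psi A\omega$. Hence \eqref{euler} and the two constraints become
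\begin{gather}
\partial_t(Jm)-\dv\cT-\sigma(\dv_x\Theta)\,\delta(y)=\rho U_0\,\delta(t),\label{mom}\\
\dv(JAU)=0,\qquad\curl\big((\nabla X)\tp\Pi\big)=0.\label{constr}
\end{gather}
Here
\[
\cT=J\big[\mu(\nabla UA+(\nabla UA)\tp)+\nabla\Pi A+m\otimes\omega-\rho U\otimes U\big]A\tp ,
\]
and $\Theta_{kj}=\sqrt{\det g}\,\sum_ig^{ij}\partial_iX_k$, where $g_{ij}=\partial_iX\cdot\partial_jX$ for $i,j\le n$.

The part of $\Theta_{kj}$ that is linear in $\nabla\eta$ equals $\partial_j\eta_d$ for $k=d$. For $k\le n$ it equals $\delta_{kj}\dv\eta'-\partial_k\eta_j$, which has zero divergence. Consequently
\begin{equation}\label{Theta}
\dv_x\Theta=\Delta\eta_d\,e_d+\dv_x\big(\Theta_1(\nabla\eta)\nabla\eta\big),
\end{equation}
where $\Theta_1$ is analytic near $0$ and $\Theta_1(0)=0$.

We turn to the function spaces. Fix $\beta$, $\theta$ and $b$ with
\[
\max\{d/p,\,1-d/p\}<\beta<1,\qquad0<2\theta<1-\beta,\qquad b=(\beta-d/p)/2 .
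\]
In particular $\beta>1/2$. If $p>n+3$ we also require $2\theta<1-(n+3)/p$; this is used only in Remark~\ref{rem:agree}. In Sections 2--5 the constants in $\lesssim$ may depend on these numbers, on the physical parameters and on $t_0$. They do not depend on $T\le t_0$.

Let $M$ be the Morrey space on $\R^d$ with norm
\[
\|f\|_M=\sup_{z,R}R^{1-\beta-d/2}\|f\|_{L_2(B_R(z))}.
\]
It contains $L_{d/(1-\beta)}$ and the function $|y|^{\beta-1}$. We work in two scales of spaces:
\[
\begin{array}{l|ccccc}
&\cX&\cB^0&\cB^1&\cC&\alpha\\\hline
\text{Morrey scale}&M&C^\beta(\R^n)&C^{1+\beta}(\R^n)&L_\infty(\R^n)&\beta\\
\text{energy scale}&L_2(\R^d)&H^{1/2}(\R^n)&H^{3/2}(\R^n)&L_2(\R^n)&1/2
\end{array}
\]
H\"older norms include the supremum norm. We set $\cX^1=\{V\in\cX:\nabla V\in\cX\}$.

For a Banach space $B$ and $0<\vartheta<1$, let $C^\vartheta_a(B)$ be the space of $f:(0,T)\to B$ with finite norm
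\[
\sup_tt^a\|f(t)\|+\sup_{t/2\le s<t}t^{a+\vartheta}\frac{\|f(t)-f(s)\|}{(t-s)^\vartheta}.
\]
This norm is $\lesssim\sup_tt^a(\|f(t)\|+t\|\partial_tf(t)\|)$. In either scale put
\begin{gather*}
\FF_1=C^{\theta+1/2}_{\alpha-1/2}(\cX),\quad\FF_2=C^\theta_\alpha(\cX),\quad\FF_3=C^\theta_\alpha(\cB^0),\quad\FF=\FF_1\times\FF_2\times\FF_3,\\
\bA=C_0^{\theta+1/2}(\cC)\cap\FF_3,\qquad\EE_1=\{V\in\FF_1:\nabla V\in\FF_2\}.
\end{gather*}
Let $\EE_2$ consist of all $\eta=\eta(0)+\int_0^t\partial_t\eta$ with $\eta'(0)=0$ and finite seminorm
\[
\|\eta\|_{\EE_2}=\|\nabla\eta\|_\bA+\|\Lambda\eta'\|_\bA+\|\partial_t\eta\|_{\FF_3}.
\]
Finally, $\EE=\EE_1\times\EE_2$, and ${_0}\EE$ is the Banach space of its elements with $\eta(0)=0$. From Section 5 on, the Morrey scale is meant unless we say otherwise.

Let $Q=\nabla\Delta^{-1}\dv$ and $P=I-Q$ be the Helmholtz projections on $\R^d$. For $e\in\R^n$ let $\tau_ef(x,y)=f(x+e,y)$.

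\begin{lemma}\label{le:spaces}
\begin{itemize}
\item[(a)] $P$ and $Q$ are bounded projections on $\cX$. For $W\in\cX$ we have $\|\nabla QW\|_\cX\lesssim\|\dv W\|_\cX$ and $\|\nabla PW\|_\cX\lesssim\|\curl W\|_\cX$.
\item[(b)] The trace $\gamma:\cX^1\to\cB^0$ is bounded. In the Morrey scale, $\EE_1$ embeds into $C^\theta_{\beta/2}(L_\infty)\cap C^\theta_\beta(C^\beta(\R^d))$.
\item[(c)] There is a bounded operator $\cE:\cB^0\to\cX$, the same in both scales and commuting with $\tau_e$, such that $\dv\cE g=(\dv_xg)\,\delta(y)$.
\item[(d)] The space $\bA$ of the Morrey scale acts boundedly by multiplication on $\bA$, $\FF_1$ and $\FF_2$ of either scale. Also $C^\theta_{1/2}(L_\infty)\cdot\FF_1\hookrightarrow\FF_2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The Riesz transforms are bounded on $M$, see \cite{CF87}. The usual identities carry over from $L_2$ by truncation. A field in $\cX$ that is solenoidal and curl-free is harmonic, hence zero.

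(b) Only the Morrey scale needs comment. The Poincar\'e inequality and Campanato's theorem give
\[
[V]_{C^\beta}\lesssim\|\nabla V\|_M,\qquad\|V\|_\infty\lesssim R^\beta\|\nabla V\|_M+R^{\beta-1}\|V\|_M .
\]
Take $R=1$ and $R=\sqrt t$, respectively.

(c) For scalar $g$ let $\tilde g=e^{-y\Lambda}g$, $y>0$. The field $1_{\{y>0\}}(\partial_j\tilde g\,e_d-\partial_y\tilde g\,e_j)$ has divergence $\partial_jg\,\delta(y)$. Moreover $|\nabla\tilde g|\lesssim y^{\beta-1}\|g\|_{C^\beta}$ and $\|\nabla\tilde g\|_2\lesssim\|g\|_{H^{1/2}}$.

(d) Splitting the Gagliardo integral at distance $t$ gives
\begin{equation}\label{product}
\|fg\|_{H^{1/2}}\lesssim\|f\|_\infty\|g\|_{H^{1/2}}+t^{-1/2}\big(\|f\|_\infty+t^\beta\|f\|_{C^\beta}\big)\|g\|_2 .
\end{equation}
All assertions follow from this and the product rule for differences.
\end{proof}

Suppose that $U,\Pi\in\EE_1$ and a small $\eta\in\EE_2$ belong to the Morrey scale and satisfy \eqref{gauge}. Then $X$ is $C^1$ for $t>0$, and $|\nabla X|+t^{1/2}|\partial_tX|$ is bounded. So $X$ preserves the class of continuous, compactly supported test fields with these two properties. Both \eqref{euler} and \eqref{mom} extend to this class by mollification. The two equations are therefore equivalent.

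\section{The Linearized Two-Phase Stokes Problem}
Let $\Sigma=\{\lambda\ne0:|\arg\lambda|<3\pi/4\}$ and $|V|_\lambda=|\lambda|^{1/2}|V|+|\nabla V|$. We shall use repeatedly that $|\lambda s_1+s_2|\gtrsim|\lambda|s_1+s_2$ for $\lambda\in\Sigma$ and $s_1,s_2\ge0$. Consider
\begin{equation}\label{res}
\lambda(\rho PV+QV)-\dv\big(\mu D(PV)+\nabla QV\big)=\lambda G+\dv F\quad\text{in }\R^d.
\end{equation}

\begin{theorem}\label{th:stokes}
For $\lambda\in\Sigma$ and $G,F\in\cX$, equation \eqref{res} has exactly one solution $V\in\cX^1$. Uniformly in $\lambda$,
\[
\big\||V|_\lambda\big\|_\cX\lesssim|\lambda|^{1/2}\|G\|_\cX+\|F\|_\cX .
\]
If $G,F\in M\cap L_2$, the solutions in the two scales coincide.
\end{theorem}
\begin{proof}
(i) We first find a solenoidal $U$ such that
\begin{equation}\label{resweak}
\int\rho\lambda U\cdot\varphi+\mu D(U):\nabla\varphi=\int\lambda G\cdot\varphi-F:\nabla\varphi
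\end{equation}
for all solenoidal $\varphi\in C_c^\infty$. For $\cX=L_2$, existence, uniqueness and the estimate follow from Korn's inequality and the Lax-Milgram lemma.

Now let $|\lambda|^{1/2}\|G\|_M+\|F\|_M\le1$, at first with compactly supported data. Given a ball $B_R$, split the data into their parts on $B_{2R}$ and on the annuli $B_{2^{j+1}R}\setminus B_{2^jR}$, $j\ge1$. Let $U^j$, $j\ge0$, be the corresponding $L_2$-solutions. The $L_2$-estimate, combined for $j\ge1$ with Proposition~\ref{pr:lip} below, gives
\[
R^{-d/2}\big\||U^j|_\lambda\big\|_{L_2(B_R)}\lesssim(2^jR)^{-d/2}\big\||U^j|_\lambda\big\|_2\lesssim(2^jR)^{\beta-1}.
\]
Since $\beta<1$, summation yields $\||U|_\lambda\|_M\lesssim1$. General data are treated by truncation and a weak limit in $H^1_{\rm loc}$. This also proves the consistency of the two scales. If the data vanish, Proposition~\ref{pr:lip} gives $|U|_\lambda\lesssim R^{\beta-1}\||U|_\lambda\|_M$ for every $R$. Hence $U=0$.

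(ii) By \eqref{resweak}, the field
\[
\Pi=(\lambda-\Delta)^{-1}\big(\lambda(G-\rho U)+\dv(F+\mu D(U))\big)
\]
is curl-free. The kernels of $\lambda(\lambda-\Delta)^{-1}$ and $|\lambda|^{1/2}\nabla(\lambda-\Delta)^{-1}$ are bounded in $L_1$. Together with the bound for the Riesz transforms, this gives the required estimate for $\Pi$. Thus $V=U+\Pi$ solves \eqref{res}. Conversely, for any solution $V$, the field $PV$ satisfies \eqref{resweak}, and $QV$ is given by the formula for $\Pi$.
\end{proof}

\begin{proposition}\label{pr:lip}
Let $\lambda\in\Sigma$ and let $B_R$ be any ball. Suppose that $U\in H^1(B_R)$ is solenoidal and satisfies \eqref{resweak} with zero right-hand side for test fields supported in $B_R$. Then, uniformly in $\lambda$ and in the ball,
\[
\big\||U|_\lambda\big\|_{L_\infty(B_{R/2})}\lesssim R^{-d/2}\big\||U|_\lambda\big\|_{L_2(B_R)} .
\]
\end{proposition}
\begin{proof}
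By scaling we may assume that $B=B_R$ has radius one and that $\||U|_\lambda\|_{L_2(B)}=1$. By a covering argument it suffices to bound $|U|_\lambda$ in a fixed neighborhood of the center. We may therefore shrink the ball finitely many times. Put $\ell=|\lambda|^{-1/2}$. Let $\cP$ be the space $L_2+H^1$ with norm
\[
\|\pi\|_\cP=\inf\{\|\pi_1\|_2+\ell\|\pi_2\|_{H^1}:\pi=\pi_1+\pi_2\}.
\]

(i) \emph{The pressure.} There is $\pi\in L_2(B)$ with $\nabla\pi=\dv(\mu D(U))-\rho\lambda U$. Define
\[
\pi_1=\Delta^{-1}\dv\dv(1_B\mu D(U)),\qquad\nabla\pi_2=-Q(1_B\rho\lambda U).
\]
Then $\|\pi_1\|_2+\ell\|\nabla\pi_2\|_2\lesssim1$. The remainder $\pi-\pi_1-\pi_2$ is harmonic in $B$, and its gradient has norm $\lesssim1+\ell^{-1}$ in $H^{-1}(B)$. So its gradient has the same bound in $L_2$ on a smaller ball. We add the remainder to $\pi_1$ if $\ell\ge1$, and to $\pi_2$ otherwise. This shows that $\|\pi-c\|_\cP\lesssim1$ on the smaller ball, for some constant $c$.

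(ii) \emph{Tangential derivatives.} Mollifying in $x$, we may assume that $U$ and $\pi$ are smooth in $x$. Let $\partial=\partial_{x_j}$, let $\zeta$ be a cut-off function, and put $W=\zeta\partial U$. Apply $\partial$ to the equation and test with $\zeta\overline W$. Up to sign, the pressure contributes $2\int\partial\pi\,\nabla\zeta\cdot\overline W$. By (i), this is $O(\|W\|_{H^1}+\ell^{-1}\|W\|_2)$. Korn's inequality now gives
\[
\ell^{-2}\|W\|_2^2+\|\nabla W\|_2^2\lesssim1+\|\nabla W\|_2+\ell^{-1}\|W\|_2 .
\]
Hence $|\partial U|_\lambda$ is bounded in $L_2$ on a smaller ball. By iteration, the same holds for $|\partial_x^kU|_\lambda$, for every multi-index $k$.

By (i), $\partial_x^k\pi$ is then bounded in $\cP$ up to a constant. For $k\ne0$ the equation bounds $\partial_x^k\pi$ by $C(1+\ell^{-1})$ in $H^{-|k|}$. So that constant is $O(1+\ell^{-1})$, and it is itself bounded in $\cP$.

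Apply the vector-valued Sobolev embedding in $x$. For a fixed interval $I$ about the center, and all $x$ near the center, we obtain
\begin{equation}\label{slices}
\sum_{|k|\le2}\big\||\partial_x^kU|_\lambda(x,\cdot)\big\|_{L_2(I)}+\|\nabla_x\pi(x,\cdot)\|_{\cP(I)}\lesssim1 .
\end{equation}

(iii) \emph{The normal direction.} We have $H^1(I)\subset L_\infty(I)$ and $\partial_yU_d=-\dv_xU'$. So \eqref{slices} bounds $\nabla_xU$, $\partial_yU_d$ and $U_d/\ell$ pointwise. It remains to treat $v=U'(x,\cdot)$. By \eqref{slices}, the tangential equations have the form
\begin{equation}\label{ode}
\rho\lambda v-\partial_y(\mu\partial_yv+f_1)=f_2/\ell,\qquad\|f_1\|_\infty+\|f_2\|_\infty\lesssim1 .
\end{equation}
Here $f_1$ is $\mu\nabla_xU_d$ plus a primitive of the terms that are bounded in $L_2(I)$. Put $s=\mu\partial_yv+f_1$. If $\ell\ge1$, then $s$ and $v/\ell$ are bounded in $H^1(I)$, and we are done.

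Let $\ell<1$ and let $y_0$ be near the center of $I$. Test \eqref{ode} with $\psi^2\bar v$, where $\psi=\zeta(y)e^{-c|y-y_0|/\ell}$, $\zeta$ is a cut-off function, and $c>0$ is small. The terms containing $\partial_y\zeta$ are $O(\ell)$, because $\|v\|_2\lesssim\ell$ and $\|\partial_yv\|_2\lesssim1$. For the other terms we use Young's inequality and $\int\psi^2\lesssim\ell$. The result is
\[
\int\psi^2\big(|v/\ell|^2+|\partial_yv|^2\big)\,dy\lesssim\ell .
\]
Consider an interval of length comparable to $\ell$ around $y_0$. On it, the mean squares of $v/\ell$, $\partial_yv$ and $s$ are bounded. By \eqref{ode}, so is the mean square of $\ell\partial_ys$. Hence $|v/\ell|+|s|\lesssim1$ at $y_0$.
\end{proof}

\section{The Linearized Problem with Free Boundary}
The linearization of \eqref{gauge}, \eqref{mom}, \eqref{constr}, written for $V=U+\Pi$, is
\begin{equation}\label{lin}
\left\{\begin{aligned}
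\partial_t(\rho PV+QV)-\dv\big(\mu D(PV)+\nabla QV\big)-\sigma\Delta\eta_d\,\delta(y)e_d&=\partial_tG+\dv F,\\
\partial_t\eta+(\Lambda\eta',0)-\gamma PV&=g.
\end{aligned}\right.
\end{equation}
The first equation is posed on $(-\infty,T)$, and the second on $(0,T)$.

\begin{theorem}\label{th:linear}
In either scale, for every $(G,F,g)\in\FF$, problem \eqref{lin} has exactly one solution $(V,\eta)=\cS(G,F,g)\in{_0}\EE$. The operator $\cS$ is bounded uniformly in $T\le t_0$, and it is consistent in the two scales. The analogous statements hold for the separate equations $(\partial_t-\Delta)V=\partial_tG+\dv F$ and $(\partial_t+\Lambda)\eta'=g'$.
\end{theorem}

We first show how resolvent bounds give estimates in time. Let $\mathsf m$ be an operator-valued holomorphic function of polynomial growth on $\{\lambda\in\Sigma:|\lambda|>\lambda_0\}$. Denote by $\mathsf m(\partial_t)$ the convolution with its inverse Laplace transform. This operator acts on vector-valued distributions on $(-\infty,T)$ that vanish for $t<0$, and $\mathsf m\mapsto\mathsf m(\partial_t)$ is multiplicative. The next lemma is a variant of known results on H\"older maximal regularity, cf.\ \cite{Am97,Lu95}.

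\begin{lemma}\label{le:time}
Let $\|\mathsf m(\lambda)\|_{B_1\to B_2}\lesssim|\lambda|^{-s}$. If $\vartheta,\vartheta+s\in(0,1)$, $a<1$ and $a-s<1$, then $\mathsf m(\partial_t):C^\vartheta_a(B_1)\to C^{\vartheta+s}_{a-s}(B_2)$ is bounded, uniformly in $T\le t_0$.
\end{lemma}
\begin{proof}
Note that $|s|<1$. Let $k$ be the inverse Laplace transform of $\mathsf m/\lambda$. Integrating over the boundary of $\{|\arg\lambda|<2\pi/3,\ |\lambda|>\lambda_0+1/t\}$ gives $\|k^{(i)}(t)\|\lesssim t^{s-i}$ for $t\le t_0$. Let $f$ have norm one. Then $\mathsf m(\partial_t)f=\partial_t(k*f)$. Since $k*f=O(t^{1+s-a})$ tends to zero, it suffices to estimate this derivative on $[t_1/2,t_1]$ for each $t_1<T$.

Split $f=f_1+f_2$ by a smooth cut-off, with $f_1=0$ for $t\ge t_1/4$ and $f_2=0$ for $t\le t_1/8$. On $[t_1/2,t_1]$ we have $\|k'*f_1\|\lesssim t_1^{s-a}$ and $\|k''*f_1\|\lesssim t_1^{s-a-1}$. This settles $f_1$.

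The function $f_2$ has $C^\vartheta$-seminorm $\lesssim N:=t_1^{-a-\vartheta}$ on $(-\infty,t_1]$. Choose $\phi\in C_c^\infty(0,1)$ with integral one and first moment zero. Mollify $f_2$ with $\phi$ at the scales $\ell_j=2^{-j}t_1$ and take successive differences. This gives $f_2=\sum_{j\ge0}w_j'$, where $w_j=0$ for $t\le0$ and $\|w_j^{(i)}\|_\infty\lesssim N\ell_j^{\vartheta+1-i}$.

In $\mathsf m(\partial_t)w_j'=\int_0^{t_1}k(r)w_j''(t-r)\,dr$, integrate by parts twice on $r>\ell_j$. We find that this function is $O(N\ell_j^{\vartheta+s})$. In the same way its derivative is $O(N\ell_j^{\vartheta+s-1})$. The sum over $j$ is therefore $O(t_1^{s-a})$, and its $C^{\vartheta+s}$-seminorm is $O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
(i) Replacing $\partial_t$ by $\lambda$ on the left of \eqref{lin} defines
\[
L(\lambda):\cX^1\times\cB^1\to(\cX+\dv\cX)\times\cB^0 .
\]
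We claim that $L(\lambda)$ is invertible for large $\lambda\in\Sigma$. We also claim that the solution of $L(\lambda)(V,\eta)=(\lambda G+\dv F,g)$ satisfies
\begin{equation}\label{fullres}
\big\||V|_\lambda\big\|_\cX+|\lambda|\|\eta\|_{\cB^0}+\|\eta\|_{\cB^1}\lesssim|\lambda|^{1/2}\|G\|_\cX+\|F\|_\cX+\|g\|_{\cB^0}.
\end{equation}

For $f\in\cB^1$ let $V^f$ solve \eqref{res} with right-hand side $\Delta f\,\delta(y)e_d=\dv\cE(e_d\otimes\nabla f)$. By the computation in \cite[Sections 4 and 5]{PS10}, the map $f\mapsto\gamma(PV^f)_d$ is the Fourier multiplier $-|\xi|k(\lambda/|\xi|^2)$, where
\[
\frac1{k(\zeta)}=(\rho_1+\rho_2)\zeta+4\Big(\frac1{\sqrt{\mu_1}\sqrt{\rho_1\zeta+\mu_1}+\mu_2}+\frac1{\sqrt{\mu_2}\sqrt{\rho_2\zeta+\mu_2}+\mu_1}\Big)^{-1}.
\]
That computation applies to $f\in H^{3/2}$. The formula extends to $f\in C^{1+\beta}$ by truncation, using the bound and the uniqueness in Theorem~\ref{th:stokes}.

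The second summand in $1/k$ has argument between $0$ and $\frac12\arg\zeta$. Its modulus is bounded below for $|\arg\zeta|<7\pi/8$. So $k$ is bounded and holomorphic on this sector and near $0$, and $k(0)=1/(2\mu_1+2\mu_2)$. By Cauchy's estimates, the dyadic piece of $|\xi|(k(\lambda/|\xi|^2)-k(0))$ at $|\xi|\sim2^j$ has a kernel of $L_1$-norm $\lesssim\min\{2^j,|\lambda|2^{-j}\}$. We sum over $j\in\mathbb Z$, and we use that $|\xi|-(1+|\xi|^2)^{1/2}$ has an integrable kernel. For $|\lambda|\ge1$ this gives
\[
-\gamma(PV^f)_d=k(0)\Lambda f+\mathcal R(\lambda)f,\qquad\|\mathcal R(\lambda)\|_{\cB^0\to\cB^0}\lesssim|\lambda|^{1/2}.
\]

Let $\widetilde V$ solve \eqref{res} with data $G,F$. The resolvent problem is equivalent to $V=\widetilde V+\sigma V^{\eta_d}$ together with
\[
\big(\lambda+\sigma k(0)\Lambda+\sigma\mathcal R(\lambda)\big)\eta_d=g_d+\gamma(P\widetilde V)_d,\qquad(\lambda+\Lambda)\eta'=g'+\gamma(PV)'.
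\]
Let $c>0$. By Mikhlin's theorem in Besov spaces, $\lambda+c\Lambda:\cB^1\to\cB^0$ is invertible, and $|\lambda|\|f\|_{\cB^0}+\|f\|_{\cB^1}\lesssim\|(\lambda+c\Lambda)f\|_{\cB^0}$. For large $|\lambda|$ a Neumann series absorbs $\mathcal R(\lambda)$. Both claims follow.

(ii) The inverse $L(\lambda)^{-1}$ is holomorphic. So \eqref{lin} has exactly one distributional solution with values in $\cX^1\times\cB^1$ that vanishes for $t<0$. Since ${_0}\EE\subset L_1(0,T;\cX^1\times\cB^1)$, this proves uniqueness.

By Lemma~\ref{le:time}, $\widetilde G=\partial_t^{1/2}G\in\FF_2$. Consider the symbols that take $(\widetilde G,F,g)$ to the components of the solution. By \eqref{fullres} they satisfy the hypothesis of the lemma with $s=1/2$ for $V\in\cX$. They satisfy it with $s=0$ for $\nabla V\in\cX$, $\lambda\eta\in\cB^0$ and $\eta\in\cB^1$. They satisfy it with $s=\alpha$ for $\nabla\eta,\Lambda\eta\in\cC$, because
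\[
\|\nabla\eta\|_\cC+\|\Lambda\eta\|_\cC\lesssim\|\eta\|_{\cB^0}^\alpha\|\eta\|_{\cB^1}^{1-\alpha}.
\]
The lemma now bounds all the norms in $\EE$. The distributional derivative $\partial_t\eta$ is integrable, so $\eta(0)=0$. Consistency is inherited from Theorem~\ref{th:stokes}. The same argument applies to the two separate equations, whose resolvent bounds were noted above.
\end{proof}

\section{The Nonlinear Problem}
We first resolve the constraints \eqref{constr}. Put
\[
R_1W=Q\big((I-JA)W\big),\qquad R_2W=-P\big((\nabla\eta)\tp W\big).
\]
By Piola's identity and the symmetry of second derivatives,
\begin{gather*}
\dv\big((I-JA)W\big)=\operatorname{tr}\big(\nabla W(I-JA)\big),\\
\curl_{ij}\big((\nabla\eta)\tp W\big)=\partial_j\eta\cdot\partial_iW-\partial_i\eta\cdot\partial_jW .
\end{gather*}
By Lemma~\ref{le:spaces}, $R_1$ and $R_2$ are therefore bounded on $\EE_1$ of either scale. They depend analytically on small $\nabla\eta\in\bA$, and they vanish for $\nabla\eta=0$. The constraints read $QU=R_1U$ and $P\Pi=R_2\Pi$. Their solutions are parametrized by $V=PU+Q\Pi\in\EE_1$ through
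\begin{equation}\label{UPi}
U=(I-R_1)^{-1}PV,\qquad\Pi=(I-R_2)^{-1}QV .
\end{equation}

We take $Z=(V,\eta)$ as the unknown. Let $G_0=e^{t\Delta}(\rho U_0)$, so that $\rho U_0\delta(t)=\partial_tG_0-\dv\nabla G_0$. By \eqref{Theta}, equations \eqref{gauge} and \eqref{mom} are just \eqref{lin} with data $(G_0,-\nabla G_0,0)+\cN(Z)$, where
\begin{align*}
\cN_1(Z)&=\rho PV+QV-Jm,\\
\cN_2(Z)&=\cT-\mu D(PV)-\nabla QV+\sigma\cE\big(\Theta_1(\nabla\eta)\nabla\eta\big),\\
\cN_3(Z)&=\gamma(U-PV)-\big(0,\nabla\eta_d(I+\nabla\eta')^{-1}\Lambda\eta'\big).
\end{align*}
The map $\cN$ commutes with $\tau_e$. Its value at time $t$ depends only on $V(t)$, $\nabla\eta(t)$ and $\Lambda\eta'(t)$.

\begin{proposition}\label{pr:N}
On a ball about $0$ in $\EE$ we have $\cN(Z)=\cK(Z)Z$, where $\cK(0)=0$. The map $\cK$ is analytic with values in the bounded operators $\EE\to\FF$ of either scale.
\end{proposition}
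\begin{proof}
We define $\cK(Z)\widetilde Z$ by letting one factor in each term depend on $\widetilde Z=(\widetilde V,\tilde\eta)$. Keep $J$, $A$, $R_1$, $R_2$, $\omega$ and the second factor of $U\otimes U$ at their values for $Z$. The terms containing $V$ are then linear in $V$, and we replace $V$ by $\widetilde V$. The two remaining terms become $\Theta_1(\nabla\eta)\nabla\tilde\eta$ and $\nabla\tilde\eta_d(I+\nabla\eta')^{-1}\Lambda\eta'$.

By Lemma~\ref{le:spaces}(d), $\bA$ is a Banach algebra. So $J$, $A$, $\Theta_1(\nabla\eta)$ and $(I+\nabla\eta')^{-1}\Lambda\eta'$ are analytic in $Z$ with values in $\bA$. By part (b), $U$ and $\omega$ are analytic with values in $C^\theta_{1/2}(L_\infty)$. The mapping properties now follow from parts (b)--(d). For $Z=0$ all terms cancel or vanish.
\end{proof}

Call a weak solution \emph{$r$-admissible} if there is $\eta\in\EE_2$ satisfying \eqref{graph} and \eqref{gauge} such that $\|U\|_{\EE_1}+\|\eta\|_{\EE_2}\le r$. This condition does not involve the pressure.

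\begin{theorem}\label{th:nonlinear}
For every $t_0>0$ there are $r,\eps>0$ such that the following holds under the hypotheses of Theorem~\ref{th:local}.
\begin{itemize}
\item[(a)] There is exactly one $r$-admissible weak solution on $[0,T)$. It is given by some $Z$ with $\|Z\|_\EE\lesssim\eps_*$.
\item[(b)] The map $(t,e)\mapsto\tau_e(U,\Pi,\nabla\eta,\partial_t\eta)(t)$ is real analytic from $(0,T)\times\R^n$ to $\cX^1\times\cX^1\times\cB^0\times\cB^0$.
\item[(c)] If $\En(0)<\infty$, then $Z$ also lies in the space $\EE$ of the energy scale, and {\rm(b)} holds in that scale.
\end{itemize}
\end{theorem}
\begin{proof}
(i) \emph{The data.} We have $\|U_0\|_p=\|u_0\|_p$ and $d/(1-\beta)>p$. The $L_p$--$L_{d/(1-\beta)}$ estimates for the heat semigroup give $\|G_0\|_{\EE_1}\lesssim T^b\|u_0\|_p$.

Let $\eta^*=(0,\phi_t*h_0)$, where $\phi_t=t^{-n}\phi(\cdot/t)$ is a standard mollifier. Then $\partial_t\eta_d^*=-\sum_j(x_j\phi)_t*\partial_jh_0$, and so $\|\eta^*\|_{\EE_2}\lesssim\|\nabla h_0\|_\infty$. In the energy scale the corresponding bounds are $\|u_0\|_2$ and $\|\nabla h_0\|_2$. Put
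\[
Z^*=(0,\eta^*)+\cS\big(G_0,\ -\nabla G_0+\sigma\cE(e_d\otimes\nabla\eta_d^*),\ -\partial_t\eta^*\big).
\]
Then $\|Z^*\|_\EE\lesssim\eps_*$. The transformed problem is equivalent to
\begin{equation}\label{fix}
Z=Z^*+\cS\cK(Z)Z .
\end{equation}

(ii) \emph{Existence.} Choose $r_0$ so small that, for $\|Z\|_\EE\le r_0$, we have $\|\cS D\cN(Z)\|\le1/4$, and $\|\cS\cK(Z)\|\le1/4$ in both scales. For small $\eps$, the right-hand side of \eqref{fix} is a contraction of the set $\{Z\in Z^*+{_0}\EE:\|Z\|_\EE\le r_0\}$. Its fixed point satisfies $\|Z\|_\EE\le2\|Z^*\|_\EE\le r_0/4$. By Section 2 it defines a weak solution. This solution is $r$-admissible if $\eps$ is small compared with $r$.

(iii) \emph{Uniqueness.} Take any $r$-admissible solution, and regard \eqref{mom} as a linear equation for $\Pi$. It differs from the heat equation by an operator $\EE_1\to\FF_1\times\FF_2$ of norm $O(r)$. Its data have norm $O(r+\eps)$. By Theorem~\ref{th:linear} it has a solution with $\|\Pi\|_{\EE_1}\lesssim r+\eps$.

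The field $\varpi=\Pi\circ X^{-1}$ satisfies \eqref{euler}. By \eqref{weak}, $(\partial_t-\Delta)\curl\varpi=0$. Since $\curl\varpi$ is tempered and vanishes for $t<0$, it is zero. Hence $(PU+Q\Pi,\eta)$ solves \eqref{fix}. If $r$ and $\eps$ are small, it has norm at most $r_0$, so it equals $Z$. This proves (a).

(iv) \emph{A first tangential derivative.} We show that
\begin{equation}\label{tangential}
\|t(\tau_eZ-Z)\|_\EE\lesssim|e|\,\|Z\|_\EE .
\end{equation}
Put $W=\tau_eZ-Z$. Then $\cN(\tau_eZ)-\cN(Z)=\mathcal MW$, where $\mathcal M=\int_0^1D\cN(Z+sW)\,ds$. This operator commutes with multiplication by $t$. Subtract the equations for $Z$ from their translates, and multiply by $t$. The term with $\delta(t)$ disappears, and we obtain
\[
tW=\cS\big(\mathcal M(tW)+(0,F_e,\tau_e\eta-\eta)\big),\qquad F_e=\int_0^1\tau_{se}(Jm)\otimes e\,ds .
\]
Here we used $\dv F_e=\tau_e(Jm)-Jm$. Since $\tau_e\eta-\eta=\int_0^1\tau_{se}\nabla\eta\,e\,ds$, we have $tW\in{_0}\EE$ and $\|F_e\|_{\FF_2}+\|\tau_e\eta-\eta\|_{\FF_3}\lesssim|e|\|Z\|_\EE$. Now $\|\cS\mathcal M\|\le1/4$ gives \eqref{tangential}.

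(v) \emph{Analyticity.} Fix $T'<T$. For small $a=(s,e)\in\R\times\R^n$ put
\[
Z_a(t)=\tau_{te}Z((1+s)t),\qquad0<t<T'.
\]
By \eqref{tangential}, changing the shift from $te$ to $t'e$ changes each component of $Z$ by $O(|e||t-t'|/t)$ in its weighted norm. So the H\"older seminorms in time remain finite, and $\|Z_a\|_\EE\le r_0$ for small $a$.

By the chain rule, $Z_a$ solves \eqref{fix} on $(0,T')$ with the same $Z^*$, after we add to $\cN$ the term
\[
\big(0,\ s\cT+s\sigma\cE(\Theta-\Theta|_{\nabla\eta=0})+Jm\otimes e,\ s\omega+\nabla\eta\,e\big).
\]
We factor this term as in Proposition~\ref{pr:N}. Then $Z_a=Z^*+\cS\cK_a(Z_a)Z_a$, where $\cK_a$ is analytic in $Z$, affine in $a$, and equal to $\cK$ for $a=0$. For small complex $a$ this is still a uniform contraction on the complexified ball. Its fixed point is holomorphic in $a$, and it equals $Z_a$ for real $a$. Evaluation at a fixed positive time, together with \eqref{UPi}, gives (b).

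If $\En(0)<\infty$, then $Z^*$ lies in both scales. The series $Z_a=\sum_{j\ge0}(\cS\cK_a(Z_a))^jZ^*$ converges in both, uniformly in $a$. This proves (c).
\end{proof}

The next result allows us to restart the solution. Put $\bar u(t,x,y)=u(t,x,y+h(t,x))$. Call a weak solution \emph{regular} on a compact time interval if the following conditions hold there.
\begin{itemize}
\item $\nabla h$ is bounded and Lipschitz in $(t,x)$.
\item $\gamma\bar u$ is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$.
\item With unweighted norms in time, $\bar u\in C^{\theta+1/2}(M)$ and $\nabla\bar u\in C^\theta(M)$. Moreover $\|(\tau_e-1)\nabla\bar u(t)\|_M\le C|e|^\theta$.
\end{itemize}
By Theorem~\ref{th:nonlinear}(b), our solution is regular on every compact subinterval of $(0,T)$.

\begin{proposition}\label{pr:regular}
If $\eps$ is small enough, every weak solution with data satisfying \eqref{small} that is regular on an interval $[0,T_1]$ agrees near $t=0$ with the solution of Theorem~\ref{th:nonlinear}.
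\end{proposition}
\begin{proof}
The semigroup $e^{-t\Lambda}$ is contractive on $L_\infty$ and commutes with translations. So Picard iteration solves
\[
\partial_t\eta'+\Lambda\eta'=f:=\gamma\bar u'(t,x+\eta'),\qquad\eta'(0)=0,
\]
and Gronwall's lemma gives $\|\nabla\eta'(t)\|_\infty=O(t)$. Thus $f$ is bounded in $W^1_\infty$. It follows that $\Lambda\eta'$ and $\partial_t\eta'$ are bounded. Hence $f$ is $\frac12$-H\"older in $t$. By interpolation it is $\theta$-H\"older with values in $C^\beta$. By Theorem~\ref{th:linear}, the $\EE_2$-seminorm of $(\eta',0)$ on $(0,T')$ tends to zero as $T'\to0$.

Define $\eta_d$ by \eqref{graph}. Then \eqref{gauge} holds, and $\nabla\eta_d=\nabla h(t,x+\eta')(I+\nabla\eta')$. Therefore $\|\eta\|_{\EE_2}\lesssim\|\nabla h_0\|_\infty+o(1)$ as $T'\to0$.

Finally, $U=\bar u(t,x+\eta',y)$. Suppose that $\|(\tau_e-1)w\|_M\le|e|^\vartheta$ for all $e$, where $0<\vartheta\le1$. Mollifying $w$ in $x$ at scale $|t-t'|$ shows that
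\[
\|w(x+\eta'(t),y)-w(x+\eta'(t'),y)\|_M=O(|t-t'|^\vartheta).
\]
Use this for $\bar u$ with $\vartheta=1$, and for $\nabla\bar u$ with $\vartheta=\theta$. We find $\|U\|_{\EE_1}=O((T')^{\beta-1/2})$. So the solution is $r$-admissible on a short interval, and Theorem~\ref{th:nonlinear}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Existence, uniqueness and the bound for $\nabla h$ are contained in Theorem~\ref{th:nonlinear}(a). By part (b), $\eta$ is analytic for $t>0$. Hence so are $X$, its inverse, and $h$. It remains to treat the dependence on $y$, and the pressure.

In each phase, $w=\mu u+\varpi$ satisfies
\[
\Delta w=\partial_t(\rho u+\varpi)+\rho u\cdot\nabla u,\qquad\dv\varpi=\dv w,\qquad\curl\varpi=0 .
\]
Pull these equations back by $X$, and put $W=w\circ X$ and $N=A\tp e_d\ne0$. In the first equation, $\partial_y^2W$ has the coefficient $|N|^2$. The other two prescribe $\partial_y\Pi\cdot N$ and $\partial_y\Pi\wedge N$, so they express $\partial_y\Pi$ through $\nabla W$ and $\nabla_x\Pi$. Thus $Y=(W,\nabla W,\Pi)$ solves in each half-space a system
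\begin{equation}\label{CK}
\partial_yY=\Phi(t,x,Y,\partial_tY,\nabla_xY)
\end{equation}
with analytic $\Phi$. The only nonlinear terms are products of $U$ with linear expressions.

Fix $(t_1,x_1)$ and a bounded interval $I=(0,y_1)$; the lower half-space is treated in the same way. Let $\mathcal H_s$ be the space of bounded holomorphic functions on the polydisc of radius $s$ about $(t_1,x_1)$. Theorem~\ref{th:nonlinear}(b) and the Sobolev embedding in $x$ give $U,\Pi\in H^1(I;\mathcal H_s)$ for some $s>0$. So $Y\in L_2(I;\mathcal H_s)$. After decreasing $s$, \eqref{CK} gives $Y\in H^1(I;\mathcal H_s)\subset C(\bar I;\mathcal H_s)$.

For $y_0\in\bar I$, the Cauchy-Kovalevskaya theorem provides an analytic solution of \eqref{CK} near $(t_1,x_1,y_0)$ with Cauchy data $Y(y_0)$. For small $s'<s$, its difference $H$ from $Y$ satisfies
\[
\|H(y)\|_{\mathcal H_{s'}}\le\frac C{s-s'}\Big|\int_{y_0}^y\|H\|_{\mathcal H_s}\Big| .
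\]
Iterating $j$ times with equal steps in the radius produces the factor $(Cj|y-y_0|/(s-s'))^j/j!$. This tends to zero for $y$ near $y_0$, so $H=0$ there. Hence $u$ is analytic up to the interface.

In each phase, $\mu\Delta u-\rho(\partial_tu+u\cdot\nabla u)$ is curl-free. It is therefore the gradient of a function $q$ that is analytic up to the interface. Integrating by parts in \eqref{weak}, we see that $(\jump{S(u,q)\nu}+\sigma\kappa\nu)\delta_\Gamma$ is a gradient. So it equals $c(t)\nu\delta_\Gamma$, with $c$ analytic. Adding $c(t)$ to $q$ in $\Omega_2(t)$ gives the stress condition.
\end{proof}

\begin{remark}\label{rem:agree}
For $p>n+3$, the solution of \cite{PS10} has $\bar u\in H^1_p(L_p)\cap L_p(H^2_p)$ in each half-space, and $h\in C(BC^2)\cap C^1(BC^1)$. By the parabolic Sobolev embedding and our choice of $\theta$, it is regular up to $t=0$. If both theorems apply, the two solutions agree near $t=0$ by Proposition~\ref{pr:regular}. By analyticity they agree on their common interval.
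\end{remark}

\section{The Energy Identity and Global Existence}
\begin{proof}[Proof of Theorem~\ref{th:global}(a)]
(i) By Theorem~\ref{th:nonlinear}(c), the functions $u$, $\nabla h$ and $\partial_th$ are continuous on $(0,T)$ with values in $H^1$, and $\partial_tu$ is continuous with values in $L_2$. Also $u(t)$ is bounded. For $t>0$ and solenoidal $\varphi\in C_c^\infty$,
\[
\int\rho(\partial_tu+u\cdot\nabla u)\cdot\varphi+\mu D(u):\nabla\varphi=\sigma\int_{\Gamma(t)}\kappa\,\nu\cdot\varphi .
\]
By density we may take $\varphi=u(t)$. We have $\partial_t\rho+\dv(\rho u)=0$ and $\int_\Gamma\kappa\,\nu\cdot u=\int\kappa\,\partial_th\,dx=-\frac d{dt}\Ar$. Hence $\frac d{dt}\En=-\frac12\int\mu|D(u)|^2$ on $(0,T)$.

Since $Z$ lies in the energy scale, $\En$ is bounded. Korn's inequality then gives $u,U\in L_2(0,T;H^1)$. It remains to show that $\En(0+)=\En(0)$.

(ii) The quantities $\|\nabla u\|_2$, $\|u\otimes u\|_2$ and $\|\nabla\eta\|_{H^{1/2}}$ are $O(t^{-1/2})$. By \eqref{Theta} and Lemma~\ref{le:spaces}(c),(d), the surface term in \eqref{weak} at time $t$ is $O(t^{-1/2}\|\varphi\|_{H^1})$. So for solenoidal $\varphi\in H^1$,
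\begin{equation}\label{initial}
\Big|\int\rho(t)u(t)\cdot\varphi-\int\rho(0)u_0\cdot\varphi\Big|\le Ct^{1/2}\|\varphi\|_{H^1}.
\end{equation}
As $t\to0$ we have $\rho(t)\to\rho(0)$ almost everywhere. Every weak $L_2$-limit $u_*$ of $u(t)$ therefore satisfies $\int\rho(0)(u_*-u_0)\cdot\varphi=0$ for all solenoidal $\varphi\in L_2$. Hence $u(t)\rightharpoonup u_0$.

Since $u\in L_2(H^1)$, there are $t_j\to0$ with $t_j^{1/2}\|u(t_j)\|_{H^1}\to0$. Taking $\varphi=u(t_j)$ in \eqref{initial} gives $\int\rho|u|^2(t_j)\to\int\rho(0)|u_0|^2$.

(iii) The equation $\partial_t\eta'+\Lambda\eta'=\gamma U'$ yields
\[
\|\Lambda\eta'(t)\|_2^2+\int_0^t\|\Lambda\eta'\|_{H^{1/2}}^2\le C\int_0^t\|\gamma U\|_{H^{1/2}}^2=o(1).
\]
By \eqref{gauge} and \eqref{product} it follows that $\|\eta(t)-\eta(0)\|_{H^{1/2}}=o(t^{1/2})$. The same holds for $\eta^*$, by Plancherel's theorem and dominated convergence. Therefore
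\[
\|\nabla(\eta-\eta^*)(t)\|_2^2\le C\|(\eta-\eta^*)(t)\|_{H^{1/2}}\|\nabla(\eta-\eta^*)(t)\|_{H^{1/2}}=o(1).
\]
So $\nabla\eta(t)\to\nabla\eta(0)$ in $L_2$. In $\Ar=\int(\sqrt{\det g}-J)\,dx$ the integrand vanishes to second order at $\nabla\eta=0$. Hence $\Ar(t)\to\Ar(0)$.

Together with (ii) and the monotonicity of $\En$, this gives $\En(0+)=\En(0)$. The kinetic energy therefore converges as $t\to0$, and the weak convergence of $u(t)$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}(b)]
(i) Let $\eps$ be the constant for $t_0=2$, taken so small that the solutions satisfy $|\nabla h|\le1$. Put $\eps_0=\eps/2$, and choose $T_1\le2$ with $T_1^bK\le\eps/2$. By Lemma~\ref{le:spaces}(b) there is $C_1=C_1(K)$ such that every solution from Theorem~\ref{th:nonlinear} with $T\in\{T_1,2\}$ satisfies
\[
\|u(t)\|_\infty+\|\nabla h(t)\|_{C^\beta}\le C_1,\qquad T/2\le t<T.
\]
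If its initial energy is at most $e_0$, then $\|u(t)\|_2^2+\|\nabla h(t)\|_2^2\le Ce_0$ by \eqref{energy}. We interpolate:
\[
\|u\|_p\le\|u\|_2^{2/p}\|u\|_\infty^{1-2/p},\qquad
\|\nabla h\|_\infty\le C\|\nabla h\|_2^{\frac{2\beta}{n+2\beta}}\|\nabla h\|_{C^\beta}^{\frac n{n+2\beta}} .
\]
For small $e_0=e_0(K)$, the state at time $T/2$ thus satisfies \eqref{small} with $T=2$. Its energy is again at most $e_0$.

We can therefore restart at all the times $T_1/2+j$, $j=0,1,2,\dots$. By Proposition~\ref{pr:regular}, each new solution agrees with the preceding one for a short time. By analyticity they agree on their common interval. This gives a global analytic solution which satisfies \eqref{energy}. For $t\ge2$, the functions $u$ and $\nabla h$ are uniformly bounded and uniformly H\"older continuous in space and time.

(ii) Let $t_j\to\infty$ and $z_j\in\R^d$. A subsequence of $u(t_j+\cdot,z_j+\cdot)$ converges locally uniformly. The limit is constant in space, because $\int_0^\infty\|\nabla u\|_2^2<\infty$. It lies in $L_2$ at each time, so it is zero. Hence $\|u(t)\|_\infty\to0$, and then $\|\partial_th(t)\|_\infty\to0$.

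Now take $z_j=(x_j,h(t_j,x_j))$ with arbitrary $x_j$. Along a subsequence, the translated height functions and their gradients converge locally uniformly. The limit $h_\infty$ does not depend on time, and $\nabla h_\infty\in L_2$. Passing to the limit in \eqref{weak} gives $\int_{\Gamma_\infty}\dv_\Gamma\varphi=0$ for all solenoidal $\varphi\in C_c^\infty$.

Choose $\varphi=\partial_i\Psi\,e_d-\partial_y\Psi\,e_i$, where $\Psi\in C_c^\infty(\R^d)$ equals an arbitrary test function of $x$ near $\Gamma_\infty$. We find $\nabla\dv a=0$ for $a=\nabla h_\infty/\sqrt{1+|\nabla h_\infty|^2}$. Since $a\in L_2$, this forces $\dv a=0$. Thus $\int a\cdot\nabla h_\infty=0$, that is, $\nabla h_\infty=0$. Hence $\|\nabla h(t)\|_\infty\to0$.
\end{proof}

\section{Loss of the Graph Property}
In this section $\rho=1$ and $\mu>0$ is constant. We compare an energy solution with a smooth flow which turns the plane $\{y=0\}$ upside down.

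\begin{lemma}\label{le:relative}
Let $v$ be solenoidal and lie in $C^1([0,T];H^k(\R^d))$ for all $k$. Let $\Phi_t$ be its flow, and let $f=\partial_tv+v\cdot\nabla v-\mu\Delta v+\nabla\pi\in L_2((0,T)\times\R^d)$ for some $\pi$. Suppose that there is an energy solution with data $(v(0),0)$ on an interval containing $[0,T]$. Then for $0\le\Psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{obstruction}
-\int_{\Phi_T(\{y<0\})}\partial_y\Psi\le C\|\nabla^2\Psi\|_2\Big(\int_0^T\sigma\|\nabla v\|_{H^1}^2+\|f\|_2^2\,dt\Big)^{1/2}.
\end{equation}
The constant $C$ depends only on $d$, $T$ and a bound for $\|\nabla v\|_\infty$.
\end{lemma}
\begin{proof}
For $\varphi\in C_c^\infty$, the integral of $\dv_x[\varphi'(x,h(x))]$ vanishes. Subtracting it gives
\[
\Big|\int_\Gamma\dv_\Gamma\varphi\Big|\le C\int|\nabla h|\sup_y|\nabla\varphi|\,dx\le C\big(\Ar^{1/2}\|\nabla\varphi\|_{H^1}+\Ar\|\nabla\varphi\|_\infty\big).
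\]
In the last step we treated $|\nabla h|\le1$ and $|\nabla h|>1$ separately. By approximation, $v$ may therefore be used as a test field in \eqref{weak}. Put $w=u-v$. Combining this with the energy inequality, we get for almost every $t$
\[
\tfrac12\|w(t)\|_2^2+\sigma\Ar(t)\le C\int_0^t\Big(\|\nabla v\|_\infty(\|w\|_2^2+\sigma\Ar)+\|f\|_2\|w\|_2+\sigma\Ar^{1/2}\|\nabla v\|_{H^1}\Big).
\]
By Gronwall's lemma, $\|w(t)\|_2$ is bounded by a constant times the last factor in \eqref{obstruction}.

Let $\psi$ solve $\partial_t\psi+v\cdot\nabla\psi=0$ with $\psi(T)=\partial_y\Psi$. Then $\|\nabla\psi(t)\|_2\le C\|\nabla^2\Psi\|_2$. The transport equation for $\chi$ gives
\[
\int\chi(T)\,\partial_y\Psi-\int_{\Phi_T(\{y<0\})}\partial_y\Psi=\int_0^T\!\!\int\chi\,w\cdot\nabla\psi .
\]
Because the interface is a graph, the first integral equals $\int\Psi(x,h(T,x))\,dx\ge0$. The assertion follows.
\end{proof}

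\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $R$ be the skew-symmetric matrix with $Re_1=e_d$, $Re_d=-e_1$, and $Re_i=0$ otherwise.

(i) \emph{A small flow which overturns the plane.} Choose a radial $g\in C_c^\infty(B_2)$ that equals $-d$ near $\overline B_1$. The field $\psi=R\nabla g$ is odd and solenoidal. Put
\[
v_0=\frac\pi K\sum_{j=1}^K2^j\psi(2^j\,\cdot).
\]
The summands have disjoint supports in $B_1$. So $\|v_0\|_d=\pi K^{1/d-1}\|\psi\|_d\le\eps$ for large $K$.

By radial symmetry, $\nabla e^{t\Delta}\psi(0)=d^{-1}\partial_t(e^{t\Delta}g)(0)R$. The integral of this matrix over $t>0$ is $R$. By scaling,
\begin{equation}\label{rotation}
\nabla e^{t\Delta}v_0(0)=c(t)R,\qquad\int_0^\infty c(t)\,dt=\pi .
\end{equation}

Let $\|v\|_*^2=\int_0^\infty\|\hat v(t)\|_1^2\,dt$. Since $d\ge2$,
\[
\|e^{t\Delta}v_0\|_*^2\le\frac C{K^2}\int_0^\infty\Big(\sum_{j=1}^K\frac{2^j}{1+4^jt}\Big)^2dt\le\frac CK .
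\]
Let $B(v,w)=\int_0^te^{(t-s)\Delta}P\dv(v\otimes w)\,ds$. Uniformly in $\xi$, the function $|\xi|e^{-t|\xi|^2}$ is bounded in $L_2(dt)$, and $|\xi|^2e^{-t|\xi|^2}$ is bounded in $L_1(dt)$. Minkowski's inequality therefore gives
\[
\|B(v,w)\|_*+\int_0^\infty\|\nabla B(v,w)\|_\infty\,dt\le C\|v\|_*\|w\|_* .
\]
For large $K$, the Navier-Stokes equation $v=e^{t\Delta}v_0-B(v,v)$ thus has an odd global solution with
\[
\int_0^\infty\|\nabla(v-e^{t\Delta}v_0)\|_\infty\,dt\le C/K .
\]
Since $v\in L_2(L_\infty)$, all its $H^k$-norms stay finite, by the standard estimate $\frac d{dt}\|v\|_{H^k}^2\le C_k\|v\|_\infty^2\|v\|_{H^k}^2$.

The flow of $v$ fixes the origin. The matrices $\exp(R\int_0^tc)$ are orthogonal. So \eqref{rotation} and Gronwall's lemma show that $\nabla\Phi_T(0)$ is as close to $e^{\pi R}$ as we like, once $K$ and then $T$ are large. Note that $e^{\pi R}e_d=-e_d$. Hence for some $s>0$ the point $se_d$ lies in $\Phi_T(\{y<0\})$, and $-se_d$ lies in $\Phi_T(\{y>0\})$.

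Let $\zeta\ge0$ be a bump function of integral one, supported close to $0$. For $\Psi(x,y)=\int_{y-s}^{y+s}\zeta(x,y')\,dy'$, the left-hand side of \eqref{obstruction} equals $1$.

(ii) \emph{Proof of} (a). Put $u_0=Nv_0(N\cdot)$ with $N\ge1$. This preserves the $L_d$-norm and shrinks the support. An energy solution on $[0,t_0)$ would rescale to an energy solution on $[0,N^2t_0)$ with data $(v_0,0)$ and surface tension $\sigma/N$. For large $N$ this contradicts \eqref{obstruction} with $f=0$.

(iii) \emph{Proof of} (b). Write $\tilde z=(z_1,z_d)$, and let $z''$ collect the other $n-1$ variables. Let $\zeta_1(\tilde z)$ and $\zeta_2(z'')$ be smooth, radial, compactly supported, and equal to $1$ on the unit balls. For $n=1$, all factors depending on $z''$ are omitted. For $0<\delta\le1$ consider the stationary solenoidal field
\[
v=\zeta_1(\tilde z)\,\zeta_2(\delta z'')\,Rz .
\]
Let $\pi_1(\tilde z)$ be compactly supported with $\nabla\pi_1=\zeta_1^2\tilde z$. Use the pressure $\pi_1\zeta_2^2(\delta z'')$ in Lemma~\ref{le:relative}. Then $|f|\le C(\delta+\mu)$, and both $v$ and $f$ are supported in a set of measure $O(\delta^{1-n})$.

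At time $T=\pi$, the flow rotates the cylinder $\{|\tilde z|<1,\ |z''|<1/\delta\}$ by the angle $\pi$. Choose $\Psi=\Psi_1(\tilde z)\Psi_2(\delta z'')\ge0$, supported in this cylinder, with $\Psi(0)>0$. The left-hand side of \eqref{obstruction} is then $\int\Psi(x,0)\,dx=c_0\delta^{1-n}$, where $c_0>0$. The right-hand side is at most $C\delta^{1-n}(\sigma+\delta^2+\mu^2)^{1/2}$. Fix $\delta$ small. Then there is no global energy solution with data $(v,0)$ if viscosity and surface tension are small enough.

We return to viscosity one and the given $\sigma$. Since $p>2d$, we can choose $a$ with $d/p<a<1/2$. Put $u_0=N^{-a}v(\cdot/N)$, so that $\|u_0\|_{W^2_p}\le CN^{d/p-a}\to0$ as $N\to\infty$. The substitution $u(t,z)=N^{-a}\tilde u(N^{-1-a}t,z/N)$ leads to the data $(v,0)$, the viscosity $N^{a-1}$ and the surface tension $\sigma N^{2a-1}$. Both coefficients tend to zero. So there is no global energy solution for large $N$.
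\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab07} H.~Abels, On generalized solutions of two-phase flows for viscous incompressible fluids, \emph{Interfaces Free Bound.} 9 (2007), 31--65.
\bibitem{Am97} H.~Amann, Operator-valued Fourier multipliers, vector-valued Besov spaces, and applications, \emph{Math. Nachr.} 186 (1997), 5--56.
\bibitem{An90} S.~Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
\bibitem{Be84} J.~T.~Beale, Large-time regularity of viscous surface waves, \emph{Arch. Rational Mech. Anal.} 84 (1984), 307--352.
\bibitem{BP08} J.~Bourgain, N.~Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008), 2233--2247.
\bibitem{CHN26} K.~Chen, R.~Hu, Q.-H.~Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.
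\bibitem{CF87} F.~Chiarenza, M.~Frasca, Morrey spaces and Hardy-Littlewood maximal function, \emph{Rend. Mat. Appl.} (7) 7 (1987), 273--279.
\bibitem{De94} I.~V.~Denisova, Problem of the motion of two viscous incompressible fluids separated by a closed free interface, \emph{Acta Appl. Math.} 37 (1994), 31--40.
\bibitem{DT83} D.~DeTurck, Deforming metrics in the direction of their Ricci tensors, \emph{J. Differential Geom.} 18 (1983), 157--162.
\bibitem{FH20} J.~Fischer, S.~Hensel, Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 967--1087.
\bibitem{KL12} H.~Koch, T.~Lamm, Geometric flows with rough initial data, \emph{Asian J. Math.} 16 (2012), 209--235.
\bibitem{KPW13} M.~K\"ohne, J.~Pr\"uss, M.~Wilke, Qualitative behaviour of solutions for the two-phase Navier-Stokes equations with surface tension, \emph{Math. Ann.} 356 (2013), 737--792.
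\bibitem{Lu95} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{Ma80} K.~Masuda, On the regularity of solutions of the nonstationary Navier-Stokes equations, in: Lecture Notes in Math. 771, Springer, 1980, 360--370.
\bibitem{MP21} B.-V.~Matioc, G.~Prokert, Two-phase Stokes flow by capillarity in the plane: the case of different viscosities, arXiv:2102.12814.
\bibitem{OS24} T.~Ogawa, S.~Shimizu, Maximal $L^1$-regularity and free boundary problems for the incompressible Navier-Stokes equations in critical spaces, \emph{J. Math. Soc. Japan} 76 (2024), 593--672.
\bibitem{PS10} J.~Pr\"uss, G.~Simonett, On the two-phase Navier-Stokes equations with surface tension, \emph{Interfaces Free Bound.} 12 (2010), 311--345; arXiv:0908.3327.
\bibitem{PS11} J.~Pr\"uss, G.~Simonett, Analytic solutions for the two-phase Navier-Stokes equations with surface tension and gravity, in: \emph{Parabolic Problems}, Birkh\"auser, 2011, 507--540.
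\bibitem{PS16} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{Sa21} H.~Saito, Time-decay estimates for linearized two-phase Navier-Stokes equations with surface tension and gravity, arXiv:2103.00160.
\bibitem{SS19} H.~Saito, Y.~Shibata, On the global wellposedness of free boundary problem for the Navier-Stokes system with surface tension, arXiv:1912.10121.
\bibitem{Sh12} Z.~Shen, Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 395--424.
\bibitem{TW25} J.~Tong, D.~Wei, The immersed boundary problem in 2-D: the Navier-Stokes case, arXiv:2511.16189.
\bibitem{WTK14} Y.~Wang, I.~Tice, C.~Kim, The viscous surface-internal wave problem: global well-posedness and decay, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 1--92.
\end{thebibliography}
\end{document}
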